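\documentclass[a4paper]{article}

\usepackage[margin=35mm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, tcolorbox, enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{topsep=2pt, partopsep=0pt, itemsep=2pt, parsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{claim}
  {\par\vspace{0.5em}\noindent\textit{Claim.} \ignorespaces}
  {\par\vspace{0.5em}}
\newenvironment{claimproof}
  {\par\noindent\textit{Proof of claim.} \ignorespaces}
  {\hfill$\triangleleft$\par\vspace{0.5em}}

\DeclareMathOperator{\OPT}{\mathtt{OPT}}

\title{Online Metric TSP Without Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \emph{Online metric TSP} asks us to store $n$ points of a metric space in an array of $n$ cells, fixing the cell of each point as soon as it arrives, so that the path through the array is short.
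  Bertram [ESA'25] proved that a deterministic algorithm can achieve the optimal competitive ratio $O(\sqrt n)$.
  That algorithm maintains a net of the input, estimates the optimum by a minimum spanning tree, and rebuilds the net whenever it grows too large.

  We give a simpler algorithm and proof, which need no spanning trees, nets, rebuilding, or doubling argument.
  Each block of the array has a center.
  A point close to a center joins its block, and any other point replaces the oldest center.
  The meaning of ``close'' is set by the total distance that the centers have moved so far.
  The only geometric fact in the analysis is that skipping points never makes a path longer.
  The bound on the competitive ratio also improves, from $52\sqrt n$ to $30\sqrt n$.
\end{abstract}

\section{Introduction}

\subsection{Problem definition}

An instance of the \emph{online metric traveling salesperson problem} (online metric TSP) is a stream $X = (x_1, \ldots, x_n)$ of points, not necessarily distinct, in a metric space $(M, d)$.
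The algorithm knows $n$ and starts with an empty array $A$ of length $n$.
It must write each point into an empty cell before seeing the next one, and it may never move a point.
All it can learn about the metric are the distances between points that have arrived.
In the end it pays
\[
  c(A) = \sum_{i=1}^{n-1} d(A[i], A[i+1]).
\]

\subsection{Prior work}

Aamand, Abrahamsen, Beretta, and Kleist~\cite{online-packing} studied the case of the unit interval, called \emph{online sorting}, and showed that the best deterministic competitive ratio is $\Theta(\sqrt n)$.
Their algorithm cuts the array into blocks, places half of the points so that each block receives nearby values, and recurses on the cells that are left.
Abrahamsen, Bercea, Beretta, Klausen, and Kozma~\cite{online-tsp} used doubling to handle reals of unknown range.
They also introduced the metric problem, and asked if the ratio $O(\sqrt n)$ is attainable in every metric space.

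Bertram~\cite{bertram} showed that it is, with ratio $52\sqrt n$.
The proof assigns blocks to the centers of a net.
When the net gets too many centers, it is discarded, all blocks are unassigned, and a new radius is computed from a minimum spanning tree of the points seen.
The analysis compares the tree to the optimal path, bounds the size of a net by the weight of the tree, and shows that a free block is always available.
It then proves that the weight of the tree doubles between resets, so that the costs of the resets form a geometric series.

We know of no other proof of this theorem.
Subsequent work on predictions~\cite{predictions,olson} and on arrays with spare cells~\cite{scheduling} calls Bertram's algorithm as a subroutine.
With $(1+\varepsilon)n$ cells, polylogarithmic ratios are now known~\cite{scheduling,beyond}, but these results rely on the spare cells.

\subsection{Our results}

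We give a short, self-contained proof of Bertram's theorem, with a smaller constant.

\begin{theorem}\label{main}
  Online metric TSP has a deterministic algorithm with competitive ratio at most $30\sqrt n$.
\end{theorem}

As in~\cite{bertram}, the metric space is arbitrary, nothing is known about the optimum in advance, and the bound has no additive term.
In particular, it holds in Euclidean space of every dimension.
Our algorithm compares each arriving point with at most $\lceil \sqrt n \rceil$ stored points, and makes no other distance queries.

We keep the blocks and the halving recursion of~\cite{online-packing}.
From~\cite{bertram} we keep the idea of using input points as centers of blocks, and of bounding the number of well-separated centers by the optimum.
Our contribution is the rule for updating the centers and the radius, together with its analysis.
It replaces everything in~\cite{bertram} that concerns spanning trees, nets, resets, and the assignment of blocks.
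The rule combines two classical ideas from online algorithms: first-in-first-out eviction, as in paging~\cite{paging}, and balancing one kind of cost against another, as in ski rental~\cite{snoopy}.

\subsection{Structure of the paper}

Section~\ref{sec:preliminaries} sets up notation and records the geometric fact we need.
Section~\ref{sec:algorithm} describes the algorithm and proves Theorem~\ref{main}.
Section~\ref{sec:optimality} recalls the matching lower bound, and Section~\ref{sec:open} poses two questions.

\section{Preliminaries}\label{sec:preliminaries}

For a finite sequence $X$ of points, $\OPT(X)$ is the least value of $c(A)$ over all arrangements $A$ of $X$.
An algorithm has \emph{competitive ratio} at most $C(n)$ if it pays at most $C(n)\OPT(X)$ on every stream $X$ of length $n$.
We treat different terms of a stream as different points, even when they are at distance $0$.

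\begin{lemma}\label{shortcut}
  If $Y$ is a subsequence of $X$, then $\OPT(Y) \leq \OPT(X)$.
  Consequently,
  \begin{enumerate}[label=\textnormal{(\roman*)}]
    \item any two points of $X$ are at distance at most $\OPT(X)$, and
    \item if $g \geq 1$ and $X$ has $g+1$ points whose pairwise distances all exceed $\rho$, then $\OPT(X) > g\rho$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take an optimal arrangement of $X$ and delete the points outside $Y$ one at a time.
  By the triangle inequality, no deletion increases the cost.
  For (i), let $Y$ consist of the two points.
  For (ii), let $Y$ consist of the $g+1$ points, and note that any path through them takes $g$ steps, each longer than $\rho$.
\end{proof}

\section{Our algorithm}\label{sec:algorithm}

We start with an informal picture.
Cut the array into about $\sqrt n$ blocks of about $\sqrt n$ cells, and give each block a center.
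A point within distance $r$ of the center of a non-full block can join that block at cost at most $2r$.
Over the whole array, such points cost $O(nr)$.
Any other point takes over a block, and we pay for moving the center of that block to the point.
We balance the two costs by always keeping $nr$ equal to the total distance moved by the centers.
The cost inside the blocks is then $O(nr)$, so we only have to show that $r$ stays in $O(\OPT(X)/\sqrt n)$.

This is the reason for always replacing the \emph{oldest} center.
While most cells are empty, there are $\Omega(\sqrt n)$ non-full blocks.
Once $r$ passes a suitable multiple of $\OPT(X)/\sqrt n$, new centers are so far apart that they cannot occupy all of these blocks and leave room for yet another distant point.
So the oldest center is never a new one, and each block changes its center at most once more.

The precise procedure, which places the first half of the points, is given below.
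A block is \emph{open} if it has an empty cell, and the \emph{oldest} of several points is the one that arrived first.
Ties are broken in favor of the left-most block.

\begin{tcolorbox}[beforeafter skip=10pt]
  \textbf{Fill-Half($n, A, X$)}
  \begin{enumerate}
    \item Let $k = \lceil \sqrt n \rceil$. Cut $A$ into at most $k$ \emph{blocks}, each of at most $k$ consecutive cells.
    \item Set $r = 0$, and let the first point of $X$ be the \emph{center} of every block.
    \item For each point $x$ of $X$, including the first:
      \begin{enumerate}
        \item If some open block has its center within distance $r$ of $x$, let $B$ be such a block. We call $x$ a \emph{hit}.
        \item Otherwise, let $B$ be the open block whose center $c$ is oldest. Increase $r$ by $d(c, x)/n$, and make $x$ the center of $B$. We call $x$ a \emph{miss}.
        \item Write $x$ into the first empty cell of $B$.
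      \end{enumerate}
  \end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{half}
  Let $A$ be an empty array of length $n \geq 1$, and let $X$ be a stream of $\lceil n/2 \rceil$ points.
  Then \textnormal{Fill-Half$(n, A, X)$} places all points of $X$, filling a prefix of each block.
  The distances between neighboring points in the same block sum to at most $6k\OPT(X)$, where $k = \lceil \sqrt n \rceil$.
\end{lemma}
\begin{proof}
  Whenever a point arrives, more than $n/2$ cells are empty, so more than $n/(2k)$ blocks are open.
  In particular, every point can be placed.
  Write $L = \OPT(X)$, and let $R$ be the final value of $r$.
  Note that $r$ never decreases.

  \begin{claim}
    The distances between neighboring points in the same block sum to at most $2nR$.
  \end{claim}
  \begin{claimproof}
    Let $x$ be placed directly after $y$ in a block, and let $c$ be the center of that block between the two placements.
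    Either $y$ was a miss and $c = y$, or $y$ was a hit and $d(y, c) \leq R$.
    In both cases $d(y, x) \leq R + d(c, x)$.
    If $x$ is a hit, this is at most $2R$.
    If $x$ is a miss, then $d(c, x)$ is $n$ times the increase in $r$ caused by $x$, so these terms sum to at most $nR$.
    There are fewer than $n/2$ pairs $(y, x)$, so the total is at most $(n/2) \cdot 2R + nR = 2nR$.
  \end{claimproof}

  \begin{claim}
    $R \leq 3kL/n$.
  \end{claim}
  \begin{claimproof}
    Put $\rho = 2kL/n$, and call a miss \emph{late} if $r > \rho$ just after it is placed.
    We show that a late miss is never replaced as the center of its block.

    Suppose that a miss $x$ replaces a late miss.
    Consider the $g > n/(2k)$ blocks that are open when $x$ arrives.
    The oldest of their centers is a late miss, and hence all $g$ centers are late misses, one for each block.
    Let $y$ and $z$ be any two of the $g+1$ points formed by these centers and $x$, with $y$ older than $z$.
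    When $z$ arrived, $y$ was the center of an open block, and $r > \rho$ because $y$ is late.
    Since $z$ was a miss, $d(y, z) > \rho$.
    Lemma~\ref{shortcut}(ii) now gives $L > g\rho \geq L$, a contradiction.

    Thus each block receives at most one late miss, and there are at most $k$ late misses in all.
    Until the first of them we have $r \leq \rho$, and each of them adds at most $L/n$ to $r$ by Lemma~\ref{shortcut}(i).
    Hence $R \leq \rho + kL/n = 3kL/n$.
  \end{claimproof}

  Together, the two claims bound the sum by $2nR \leq 6kL$.
\end{proof}

The other half of the points is handled by the recursion of~\cite{online-packing}, which is also used in~\cite{online-tsp,bertram}.

\begin{tcolorbox}[beforeafter skip=10pt]
  \textbf{Fill($n, A, X$)}
  \begin{enumerate}
    \item If $n = 0$, stop.
    \item Place the first $\lceil n/2 \rceil$ points of $X$ using Fill-Half.
    \item View the cells that are still empty, from left to right, as an array $A'$. Run Fill$(\lfloor n/2 \rfloor, A', X')$, where $X'$ is the rest of the stream.
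  \end{enumerate}
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{main}]
  Write $L = \OPT(X)$.
  We prove by induction on $n$ that Fill$(n, A, X)$ ends with $c(A) \leq 30\sqrt n L$.
  If $n \leq 900$, then any arrangement costs at most $nL \leq 30\sqrt n L$, by Lemma~\ref{shortcut}(i).

  Let $n > 900$, so that $k = \lceil \sqrt n \rceil \leq \frac{31}{30}\sqrt n$.
  By Lemma~\ref{shortcut}, each half of the stream has optimum at most $L$.
  Fill-Half fills at most $k$ block prefixes, and each pair of neighboring cells of $A$ is of one of three kinds.
  \begin{enumerate}
    \item Both cells lie in the same prefix. These pairs cost at most $6kL$ in total, by Lemma~\ref{half}.
    \item Neither cell lies in a prefix. The cells are then also neighbors in $A'$, so these pairs cost at most $c(A') \leq 30\sqrt{n/2}\,L$ in total, by induction.
    \item The pair crosses an end of a prefix. There are at most $2k$ such pairs, and each costs at most $L$.
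  \end{enumerate}
  Adding up,
  \[
    c(A) \leq 8kL + 30\sqrt{n/2}\,L \leq \Bigl(\frac{8 \cdot 31}{30} + \frac{30}{\sqrt 2}\Bigr)\sqrt n L \leq 30\sqrt n L. \qedhere
  \]
\end{proof}

\section{Optimality}\label{sec:optimality}

Only the constant in Theorem~\ref{main} can be improved, as the following known result shows.
It plays no part in the proof above.

\begin{theorem}[{\cite[Theorem 1]{online-tsp}}; deterministic case in~\cite{online-packing}]
  Every algorithm for online TSP in the interval $[0, 1]$, deterministic or randomized, has competitive ratio $\Omega(\sqrt n)$.
\end{theorem}

Thus Fill is asymptotically optimal for general metrics, and for Euclidean space of each dimension.
Some particular spaces are easier: when all non-zero distances are equal, the optimal ratio is $\Theta(\log n)$~\cite{online-tsp}.
Bertram~\cite{bertram} showed that no single algorithm attains both this ratio and the general $O(\sqrt n)$ bound.

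\section{Open questions}\label{sec:open}

We have made no attempt to optimize the constant $30$.
What is the best possible constant, and is it larger for general metrics than for the line?

For arrays with $(1+\varepsilon)n$ cells, the algorithm of Azar, Panigrahi, and Vardi~\cite{beyond} has ratio $O(\log^2 n/\varepsilon)$ if the optimum is given in advance, and loses a further factor of $O(\log n)$ if it is not.
Can this loss be avoided by letting the radii grow with the cost already paid, as our radius does?

\end{document}
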